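\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opton}{\mathsf{OPT}_{\mathrm{on}}}
\newcommand{\fracv}{\mathsf{Frac}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{The Limits of Submodular Philosopher Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A philosopher inequality compares an efficient online algorithm with the best online policy. For online combinatorial allocation with submodular agents and demand oracles, Sun, Tang, and Wang (SODA 2026) obtained the ratio $0.5+10^{-16}$. The best upper bound was $0.816$, inherited from the offline problem.

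We prove that no algorithm making subexponentially many value and demand queries achieves the ratio $0.646$. The bound is unconditional. It is within $0.014$ of $1-1/e$, the barrier for value queries alone, and it is below the ratio $0.678$ known for unit-demand agents. For i.i.d.\ agents, where $1-1/e$ is achievable, we prove an upper bound of $0.657$. For two agents we show that the optimal ratio is exactly $3/4$. In that case demand queries give no advantage online, although they do offline.
\end{abstract}

\section{Introduction}

In online combinatorial allocation, $m$ items are distributed among $T$ agents who arrive in a known order. Each agent draws her valuation independently from a known distribution. The draw is revealed when she arrives, and she must then receive a bundle of the remaining items. The objective is the expected total value.

A \emph{prophet inequality} compares an algorithm with the best allocation in hindsight. Here the optimal ratio is $0.5$, both for a single item and for XOS valuations~\cite{FGL15}. A \emph{philosopher inequality} compares it with the best online policy, and so measures only the cost of limited computation. Papadimitriou, Pollner, Saberi, and Wajc~\cite{PPSW24} beat $0.5$ against this benchmark for unit-demand agents, and the ratio has since reached $0.678$~\cite{BDPSW25}. Sun, Tang, and Wang~\cite{STW26} beat $0.5$ for all submodular valuations, by a margin of $10^{-16}$, using demand oracles.

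How large can the ratio for submodular agents be? With value oracles it cannot exceed $1-1/e\approx0.632$, even offline~\cite{MSV08}. That barrier does not apply to demand oracles, and Feige and Vondr\'ak~\cite{FV10} used them to break it offline. To our knowledge, the best upper bound with demand oracles is the offline bound $1-\frac1{2e}\approx0.816$ of Dobzinski and Vondr\'ak~\cite{DV13}. It left open that the guarantees for unit-demand agents extend to all submodular agents.

\subsection{Our Results}

We show that almost all of the value-oracle barrier returns in the online problem.

\begin{Theorem*}[Informal Theorem~\ref{thm:main}]
For submodular agents, an online algorithm needs exponentially many value and demand queries to obtain $0.646$ times the online optimum. For i.i.d.\ agents the same holds with $0.657$, and for two i.i.d.\ agents with $3/4+\epsilon$.
\end{Theorem*}

The theorem places no limit on running time, and the numbers of agents and types are constant. It has three consequences.
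\begin{itemize}
\item Submodular agents are strictly harder than unit-demand agents, for whom $0.678$ is achievable. They are also harder than agents with concave diminishing-returns valuations for divisible items, for whom $2/3$ is achievable~\cite{OSS26}.
\item For i.i.d.\ agents, the best ratio with polynomially many queries lies between $0.632$ and $0.657$. The upper bound also applies to random or freely chosen arrival orders, and to the prophet benchmark.
\item For two agents, the best ratio is exactly $3/4$, and value queries already attain it. Offline, demand queries give $13/17>3/4$~\cite{FV10}.
\end{itemize}
The proof also shows that the online configuration LP of~\cite{STW26} has integrality gap below $0.646$ for coverage valuations. We do not determine the exact ratio for many agents. In particular, it remains open whether the upper bound can be lowered to $1-1/e$.

\subsection{Our Techniques}

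\paragraph{Bundles that hurt later agents.}
Offline, demand queries help because they find bundles worth much more than a random set of the same size. We construct an instance in which giving out such a bundle does as much damage as possible. The items are the points of a cube of high dimension. Each agent wants to cover noisy neighborhoods in the cube, and her good bundles are the slices along one random coordinate. Removing a slice nearly empties the neighborhoods centered in it. Since the coordinates of later agents are unknown, no policy can arrange to spare them. A bound on total influence, familiar from dictatorship tests~\cite{KKMO07}, reduces every online policy to a control problem with one state variable.

\paragraph{A potential with a variable clock.}
We bound the control problem using the functions $B(1-e^{-c/B})$, the value of spreading a supply $c$ evenly over a mass $B$ of agents. Letting $B$ grow slightly faster than the true remaining mass pays for every other way of using the supply.

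\paragraph{Hiding a perfect allocation.}
The cube instance is bad for every online policy, including the benchmark. We therefore copy each item many times and plant an allocation that gives each agent almost her full value. The copying and smoothing follow the symmetry-gap method of~\cite{MSV08,Von13}, which hides a solution from value queries. To hide it from demand queries, we make the value of a planted bundle an \emph{average} of values that were already available at essentially the same average price. A small penalty then keeps it from being demanded. Badanidiyuru, Dobzinski, and Oren~\cite{BDO12} used a different planting argument against demand queries under a cardinality constraint.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main} presents the instance and derives the theorem from three lemmas, which are proved in Sections~\ref{sec:cube}, \ref{sec:cert}, and~\ref{sec:hide}.

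\subsection{Further Related Works}

\paragraph{Offline Submodular Welfare.}
Value queries achieve $1-1/e$~\cite{Von08}, and $1-(1-1/T)^T$ for $T$ agents~\cite{FNS11}. Feige and Vondr\'ak~\cite{FV10} also study the integrality gap of the configuration LP, using agents whose good bundles cross one another. Our slices cross in the same way.

\paragraph{Hardness of the Online Optimum.}
For matching, approximating the online optimum within some constant close to $1$ is PSPACE-hard~\cite{PPSW24}. Teng and Yang~\cite{TY26} give further hardness results for stochastic matching. For XOS agents, \cite{STW26} prove an integrality gap of $0.5$ using an agent whose good bundles form a random partition. We borrow that way of keeping a policy from preparing for later agents.

\section{Preliminaries}\label{sec:prelim}

\subsection{Instances and Oracles}

Agent $t\in[T]$ has valuation $v_{t,k}$ with probability $p_{t,k}$, for $k\in[K]$, independently of the other agents. All valuations are monotone and submodular, with $v(\varnothing)=0$. We write $\opton$ for the expected welfare of the best online policy that knows all the functions $v_{t,k}$.

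An algorithm knows the probabilities and learns each agent's type $k$ when she arrives. It may query any $v_{t,k}$ at any time. A \emph{value query} returns $v_{t,k}(A)$. A \emph{demand query} gives nonnegative item prices $\pi$ and returns a bundle maximizing $v_{t,k}(A)-\pi(A)$. Ties are broken by an arbitrary fixed linear order on bundles. Algorithms may be randomized, and their query bound must hold on every run.

\subsection{Partitioned Instances}

An instance is \emph{partitioned} if every valuation $v_{t,k}$ comes with a partition $S_{t,k}^1,\dots,S_{t,k}^T$ of the items, and equal valuations come with equal partitions. Its \emph{fractional value} is
\[
\fracv:=\sum_{t,k}p_{t,k}\cdot\frac1T\sum_{a\in[T]}v_{t,k}(S_{t,k}^a).
\]
Giving each agent a uniformly random part uses a $1/T$ share of every item, whatever her type. This is a feasible solution of the online configuration LP of~\cite{STW26}, with value $\fracv$.

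\subsection{Submodular Functions}

The \emph{multilinear extension} of $f:2^M\to\R$ is $F(x)=\E[f(A)]$, where $A$ contains each $i$ independently with probability $x_i$. For monotone submodular $f$, its first partial derivatives are nonnegative and its second partial derivatives are nonpositive.

\begin{Observation}\label{obs:smooth}
Let $G:[0,1]^N\to\R$ be $C^2$, with all first partials nonnegative and all second partials nonpositive. If $P_1,\dots,P_N$ partition the items, then $A\mapsto G\big((|A\cap P_l|/|P_l|)_{l\in[N]}\big)$ is monotone and submodular.
\end{Observation}
\begin{proof}
The marginal value of an item of $P_l$ is the integral of $\partial_lG$ along a segment of length $1/|P_l|$. The integrand is nonnegative and nonincreasing in every coordinate.
\end{proof}

For $x\in[0,1]^T$ let
\[
\cov(x):=1-\prod_{a\in[T]}(1-x_a).
\]
This is the probability that a random set with independent marginals $x$ is nonempty. Hence $\cov$ is nondecreasing and $1$-Lipschitz in each coordinate, and $\cov(\lambda x)\ge\lambda\cov(x)$ for $\lambda\in[0,1]$.

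\section{Upper Bounds on Submodular Philosopher Inequalities}\label{sec:main}

\begin{Theorem}\label{thm:main}
Consider one of the following cases:
\begin{enumerate}
\item[(i)] general submodular agents, and $\alpha=0.6459$;
\item[(ii)] i.i.d.\ submodular agents, and $\alpha=0.6562$;
\item[(iii)] two i.i.d.\ submodular agents, and $\alpha=3/4$.
\end{enumerate}
For every $\epsilon>0$ there are constants $T$, $K$, and $\kappa>0$ such that the following holds for infinitely many $m$. Every online algorithm that makes at most $2^{\kappa m}$ value and demand queries has expected welfare at most $(\alpha+\epsilon)\cdot\opton$ on some instance of that case with $m$ items, $T$ agents, and $K$ types per agent.
\end{Theorem}

Known algorithms give the lower bounds quoted in the introduction.

\begin{Observation}
With polynomially many queries one can achieve $1-1/e$ for i.i.d.\ agents. For two agents, value queries suffice to achieve $3/4-\epsilon$.
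\end{Observation}
\begin{proof}
For i.i.d.\ agents, use demand queries to find a symmetric optimum of the ex-ante configuration LP. Each agent samples a bundle from it and receives the available part. An item is available to agent $t$ with probability at least $(1-1/T)^{t-1}$, independently of her type and sample. By submodularity she gets at least this fraction of her LP value. The average over $t$ is at least $1-1/e$; see also~\cite{EHKS18}.

With two agents, the second should receive all remaining items. Once the first type $k$ is known, the task is to maximize $v_{1,k}(A)+\E[v_2([m]\setminus A)]$. This is offline submodular welfare with two agents, for which value queries give $3/4-\epsilon$~\cite{FNS11}.
\end{proof}

\subsection{The Hard Instance and Main Ideas}

\begin{Example}[Noisy cube]\label{ex:cube}
Fix $T\ge2$, weights $w_1,\dots,w_T\in(0,1]$, a noise rate $\eta\in(0,1)$, and a dimension $d$. The item set is $M=[T]^d$. A \emph{noisy copy} of $z\in M$ is obtained by redrawing each coordinate uniformly with probability $\eta$, independently.

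For $A\subseteq M$, $j\in[d]$, and $a\in[T]$, let $A_{j,a}(z)$ be the probability that a noisy copy of $z$ lies in $A$ after its $j$-th coordinate is set to $a$. With $z$ uniform in $M$, define
\[
f_j(A):=\E_z\big[\cov\big(A_{j,1}(z),\dots,A_{j,T}(z)\big)\big].
\]
Agent $t$ draws $j\in[d]$ uniformly and has valuation $w_tf_j$.
\end{Example}

Each $f_j$ is a coverage function. Indeed, draw $z$ and $T$ independent noisy copies of it, and set coordinate $j$ of the $a$-th copy to $a$. Then $f_j(A)$ is the probability that $A$ contains one of these $T$ points. The slices $\{z:z_j=a\}$ partition $M$, and each has $f_j$-value $1$. So the instance is partitioned, with $\fracv=\sum_tw_t$.

For intuition, take unit weights, small $\eta$, and large $T$, and consider a neighborhood in which a fraction $c$ of the items remains. Giving an agent a whole slice earns $c$ there, and empties the neighborhood with probability $1/T$. Giving her a random set of density $r/T$ earns $1-e^{-r}$, and lowers $c$ by $r/T$. Either rule alone earns $1-1/e$ per agent.

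Using slices first, and random sets for the last $B$ fraction of the agents, earns
\[
1-e^{B-1}\big(1-B(1-e^{-1/B})\big)
\]
per agent. Combining the two rules in this way is an idea from the offline rounding of~\cite{FV10}. The maximum is about $0.656$, and we will show that no policy does better. The combination favors early agents, so lowering their weights reduces the ratio further.

\subsection{Certificates and Proof of Theorem~\ref{thm:main}}

The next definition bounds the welfare obtainable in a single neighborhood.

\begin{Definition}
A \emph{certificate} for the weights $w_1,\dots,w_T$ is a sequence of nondecreasing Lipschitz functions $\Phi_1,\dots,\Phi_{T+1}:[0,1]\to\R$ with $\Phi_{T+1}\ge0$ such that
\begin{equation}\label{eq:cert}
w_t\cdot\cov(x)+\frac1T\sum_{a\in[T]}\Phi_{t+1}(c-x_a)\le\Phi_t(c)
\end{equation}
for all $t\in[T]$, $c\in[0,1]$, and $x\in[0,c]^T$. Its \emph{value} is $\Phi_1(1)$.
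\end{Definition}

\begin{Lemma}\label{lem:cube}
Fix $T$, the weights, $\eta$, and a certificate. As $d\to\infty$, Example~\ref{ex:cube} satisfies $\opton\le\Phi_1(1)/(1-\eta)+o(1)$.
\end{Lemma}

\begin{Lemma}\label{lem:cert}
In each case of Theorem~\ref{thm:main} there are $T$, weights, and a certificate of value at most $\alpha\sum_tw_t$. All weights equal $1$ in cases (ii) and (iii), and $T=2$ in case (iii).
\end{Lemma}

\begin{Lemma}\label{lem:hide}
Let $\I$ be a partitioned instance with $T\ge2$ agents, and let $\epsilon'>0$. There is $\kappa>0$ such that, for infinitely many $m$, there is a random submodular instance $\widehat\I$ on $m$ items with the following properties.
\begin{enumerate}
\item It has the same agents, type indices, and type probabilities as $\I$. It is i.i.d.\ if $\I$ is.
\item It always satisfies $\opton(\widehat\I)\ge\fracv(\I)-\epsilon'$.
\item Every online algorithm with at most $2^{\kappa m}$ queries has expected welfare at most $\opton(\I)+\epsilon'$, where the expectation includes the choice of $\widehat\I$.
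\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T$, the weights, and the certificate from Lemma~\ref{lem:cert}. Choose $\eta$ small and then $d$ large. By Lemma~\ref{lem:cube}, the instance $\I$ of Example~\ref{ex:cube} has $\opton(\I)\le(\alpha+\epsilon/2)\fracv(\I)$. It has $K=d$ types per agent and is i.i.d.\ in cases (ii) and (iii).

Apply Lemma~\ref{lem:hide}. For every algorithm, some outcome of $\widehat\I$ gives it expected welfare at most $(\alpha+\epsilon/2)\fracv(\I)+\epsilon'$. The online optimum of that outcome is at least $\fracv(\I)-\epsilon'$. A small enough $\epsilon'$ gives the theorem.
\end{proof}

\section{From the Cube to One Dimension: Proof of Lemma~\ref{lem:cube}}\label{sec:cube}

For $A\subseteq M$, let $\widetilde A(z)$ be the probability that a noisy copy of $z$ lies in $A$, and let $A_j(z):=\frac1T\sum_aA_{j,a}(z)$. Neither $A_{j,a}(z)$ nor $A_j(z)$ depends on $z_j$. Conditioning on whether coordinate $j$ is redrawn gives
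\begin{equation}\label{eq:noise}
\widetilde A(z)=(1-\eta)A_{j,z_j}(z)+\eta A_j(z).
\end{equation}
We first record the standard fact that, after noise, most coordinates have little influence.

\begin{Claim}\label{clm:inf}
For every $R\subseteq M$, we have $\E_{j,z}|R_{j,z_j}(z)-R_j(z)|\le(\eta d)^{-1/2}$.
\end{Claim}
\begin{proof}
Use the orthogonal decomposition $\one_R=\sum_{S\subseteq[d]}g_S$ \cite[Chapter 8]{OD14}. Here $g_S$ depends only on the coordinates in $S$ and averages to zero over any one of them, and $\sum_S\E[g_S^2]\le1$. Noise on a coordinate of $S$ multiplies $g_S$ by $1-\eta$. Hence
\[
R_{j,z_j}(z)-R_j(z)=\sum_{S\ni j}(1-\eta)^{|S|-1}g_S(z).
\]
Since $k(1-\eta)^{k-1}\le\sum_{l<k}(1-\eta)^l\le1/\eta$, orthogonality gives
\[
\sum_j\E_z\big(R_{j,z_j}(z)-R_j(z)\big)^2=\sum_S|S|(1-\eta)^{2(|S|-1)}\E[g_S^2]\le1/\eta.
\]
The claim follows by Cauchy--Schwarz.
\end{proof}

\paragraph{One arrival.}
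Fix an online policy and let $L$ be a Lipschitz constant for the certificate. Suppose that $R$ is available when agent $t$ arrives, her type is $j$, and she receives $A\subseteq R$. Let $R'=R\setminus A$. For a point $z$, put
\[
c:=R_j(z),\qquad e_a:=|R_{j,a}(z)-c|,\qquad x_a:=(1-\eta)\min\{A_{j,a}(z),c\}.
\]
These numbers do not depend on $z_j$, and $x\in[0,c]^T$.

We have $A_{j,a}(z)\le R_{j,a}(z)\le c+e_a$, so truncating $A_{j,a}(z)$ at $c$ changes it by at most $e_a$. The properties of $\cov$ give
\begin{equation}\label{eq:value}
(1-\eta)\cov\big(A_{j,1}(z),\dots,A_{j,T}(z)\big)\le\cov(x)+\sum_ae_a.
\end{equation}
By \eqref{eq:noise}, $|\widetilde R(z)-c|\le e_{z_j}$ and $\widetilde A(z)\ge x_{z_j}$. Thus $\widetilde{R'}(z)\le c-x_{z_j}+e_{z_j}$, and
\begin{equation}\label{eq:state}
\Phi_{t+1}\big(\widetilde{R'}(z)\big)\le\Phi_{t+1}(c-x_{z_j})+Le_{z_j},
\qquad
\Phi_t(c)\le\Phi_t\big(\widetilde R(z)\big)+Le_{z_j}.
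\end{equation}
Averaging $\Phi_{t+1}(c-x_{z_j})$ over $z_j$ produces the second term of \eqref{eq:cert}. Combining \eqref{eq:cert}, \eqref{eq:value}, and \eqref{eq:state}, we obtain
\[
(1-\eta)w_tf_j(A)+\E_z\Phi_{t+1}\big(\widetilde{R'}(z)\big)
\le\E_z\Phi_t\big(\widetilde R(z)\big)+(T+2L)\,\E_z[e_{z_j}].
\]

\paragraph{Putting everything together.}
The set $R$ is determined before $j$ is drawn. By Claim~\ref{clm:inf}, the last term has expectation at most $(T+2L)(\eta d)^{-1/2}$. Take expectations and sum over $t$. Since $\widetilde M\equiv1$ and $\Phi_{T+1}\ge0$,
\[
(1-\eta)\opton\le\Phi_1(1)+T(T+2L)(\eta d)^{-1/2}.
\]
This proves Lemma~\ref{lem:cube}.

\section{Constructing the Certificates: Proof of Lemma~\ref{lem:cert}}\label{sec:cert}

\paragraph{Two agents.}
Let $\Phi_3=0$, $\Phi_2(c)=1-(1-c)^2$, and $\Phi_1=3/2$. Inequality \eqref{eq:cert} is immediate for $t=2$. For $t=1$, write $s=x_1+x_2$. Since $\Phi_2(c-x_a)\le\Phi_2(1-x_a)=1-x_a^2$, the left side is at most
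\[
s-x_1x_2+1-\frac{x_1^2+x_2^2}{2}=1+s-\frac{s^2}2\le\frac32.
\]
This proves case (iii).

\paragraph{One step with many agents.}
For $B>0$ and real $c$ and $s$, define
\[
\varphi_B(c):=B(1-e^{-c/B}),\qquad \psi_B(c):=c-\varphi_B(c),\qquad h(s):=1-(1+s)e^{-s}.
\]
The function $h$ is nonnegative on $\R$ and increases from $0$ to $1$ on $[0,\infty)$. Also $\partial_B\varphi_B(c)=h(c/B)$. For $x\in[0,1]^T$, let
\[
\Gamma_B(c,x):=\cov(x)-\sum_a\big(\varphi_B(c)-\varphi_B(c-x_a)\big).
\]
This is an agent's value minus the drop in potential. The two terms in the next bound correspond to the random set and the whole slice.

\begin{Claim}\label{clm:step}
If $c\le0$, then $\Gamma_B(c,x)\le0$. If $c>0$, then $\Gamma_B(c,x)\le\max\{h(c/B),\psi_B(c)\}$.
\end{Claim}
\begin{proof}
Let $q(y):=\varphi_B(c)-\varphi_B(c-y)$, so that $q(0)=0$ and $q'(y)=e^{(y-c)/B}$. If $c\le0$, then $q(y)\ge y$ for $y\ge0$, and $\cov(x)\le\sum_ax_a$ gives the claim.

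Let $c>0$ and let $\sigma$ be the stated maximum. We may assume $\sigma<1$. The function $y-q(y)$ is largest at $y=c$, where it equals $\psi_B(c)$. Therefore
\begin{equation}\label{eq:large}
q(y)\ge y-\sigma\qquad\text{for all }y.
\end{equation}
Choose $r\ge c/B$ with $h(r)=\sigma$, and define on $[0,\infty]$
\[
g(\ell):=\begin{cases}e^{-r}\ell&\text{if }\ell\le r,\\ 1-e^{-\ell}-\sigma&\text{if }\ell\ge r.\end{cases}
\]
The first piece is the tangent to the second at $r$. So $g$ is concave with $g(0)=0$, hence subadditive, and $g(\ell)\ge1-e^{-\ell}-\sigma$ everywhere.

We show that $q(y)\ge g(-\ln(1-y))$ on $[0,1]$. For $y\ge1-e^{-r}$ this is \eqref{eq:large}. On $[0,1-e^{-r}]$ the difference is $q(y)+e^{-r}\ln(1-y)$, which is nonnegative at both endpoints. Its derivative has the sign of
\[
(y-c)/B+r+\ln(1-y).
\]
This expression is concave and is nonnegative at $y=0$. So the difference never increases after it has decreased, and its minimum is at an endpoint.

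Finally, with $\ell=-\sum_a\ln(1-x_a)$, subadditivity gives
\[
\sum_aq(x_a)\ge g(\ell)\ge1-e^{-\ell}-\sigma=\cov(x)-\sigma.\qedhere
\]
\end{proof}

\paragraph{The clock.}
Let $\rho$ denote the fraction of agents still to come. For $\bar c\in(0,1]$, define
\[
\mu(\bar c):=\inf_{B>0}e^{B-1}\psi_B(\bar c).
\]

\begin{Claim}\label{clm:clock}
For every $\bar c\in(0,1]$ there is a $C^1$ function $B:(0,1]\to(0,\infty)$ such that:
\begin{enumerate}
\item[(a)] $\Gamma_{B(\rho)}(c,x)\le\frac{\partial}{\partial\rho}\varphi_{B(\rho)}(c)$ for all $\rho$, all real $c\le\bar c$, and all $x\in[0,1]^T$;
\item[(b)] $B(\rho)=\rho$ for $\rho\le5/9$;
\item[(c)] $\varphi_{B(1)}(\bar c)\le\bar c-\mu(\bar c)$.
\end{enumerate}
\end{Claim}
\begin{proof}
We need two facts about the terms in Claim~\ref{clm:step}.

First, for fixed $B$, the ratio $\psi_B(c)/h(c/B)$ is increasing in $c>0$. With $s=c/B$ it equals $B(s-1+e^{-s})/h(s)$. The numerator and denominator vanish at $0$, and the ratio of their derivatives is $B(e^s-1)/s$, which is increasing.

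Second, $Z(B):=\psi_B(\bar c)-h(\bar c/B)$ changes sign exactly once, from negative to positive. With $s=\bar c/B$,
\[
Z'(B)=s^3e^{-s}\left(\frac1{\bar c}-\frac{e^s-1-s}{s^3}\right).
\]
The power series shows that $(e^s-1-s)/s^3$ is strictly convex on $s>0$ and tends to infinity at both ends. So $Z$ decreases, then increases on a possibly empty interval, and then decreases. Since $Z(0^+)=\bar c-1\le0$ and $Z(\infty)=0$, it is negative on the first interval and positive on the last. Hence it has a unique zero $B^*$. The derivative of $e^{B-1}\psi_B(\bar c)$ is $e^{B-1}Z(B)$, so $B^*$ attains $\mu(\bar c)$.

Set $B(\rho)=\rho$ for $\rho\le B^*$. For $\rho\ge B^*$, define $B(\rho)\ge B^*$ by
\[
\psi_{B(\rho)}(\bar c)=\mu(\bar c)e^{1-\rho}.
\]
This is possible because $\psi_B(\bar c)$ decreases strictly to $0$ as $B$ grows. Differentiating shows that, in both ranges,
\[
B'(\rho)=\max\left\{1,\frac{\psi_{B}(\bar c)}{h(\bar c/B)}\right\},\qquad B=B(\rho).
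\]
The right side of (a) is $B'(\rho)h(c/B)\ge0$. For $0<c\le\bar c$ it is at least $\max\{h(c/B),\psi_B(c)\}$, by the first fact. So (a) follows from Claim~\ref{clm:step}.

For (b) we need $Z(5/9)\le0$. By the first fact it suffices to check this for $\bar c=1$. There $Z=\big(e^{-s}(1+s+s^2)-1\big)/s$ with $s=1.8$, and $e^{1.8}>6.04=1+s+s^2$.

Part (c) says $\psi_{B(1)}(\bar c)\ge\mu(\bar c)$, which holds in both ranges.
\end{proof}

We need two values of $\mu$. Solving $Z(B)=0$ gives
\[
\begin{array}{lll}
\bar c=1: & B^*=0.5576\ldots, & \mu(1)=0.3438\ldots,\\[2pt]
\bar c=4/5: & B^*=0.6772\ldots, & \mu(4/5)>0.23938.
\end{array}
\]

\paragraph{The potential for i.i.d.\ agents.}
Let $w(\rho)\equiv1$ and $\Phi(c,\rho):=\varphi_{B(\rho)}(c)$, using the clock for $\bar c=1$. Then $\Phi(1,1)\le1-\mu(1)<0.6562$.

\paragraph{The potential for general agents.}
Let $b=5/9$ and $\omega=e^{-9/25}=0.69767\ldots$. Put $w(\rho)=1$ for $\rho\le b$ and $w(\rho)=\omega$ for $\rho>b$, so the first $4/9$ of the agents are discounted. Using the clock for $\bar c=4/5$, define
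\[
\Phi(c,\rho):=\begin{cases}\varphi_\rho(c)&\text{if }\rho\le b,\\[2pt] b(1-\omega)+\omega\,\varphi_{B(\rho)}(c-1/5)&\text{if }\rho\ge b.\end{cases}
\]
The formulas agree at $\rho=b$, because $B(b)=b$ and $\omega e^{1/(5b)}=1$. By Claim~\ref{clm:clock}(c),
\[
\frac{\Phi(1,1)}{\int_0^1w(\rho)\,d\rho}
\le\frac{b(1-\omega)+\omega\big(4/5-\mu(4/5)\big)}{b+(1-b)\omega}
<\frac{0.55910}{0.86563}<0.6459.
\]

\paragraph{Discretization.}
Both potentials are nondecreasing and Lipschitz in $c$. By Claim~\ref{clm:clock}(a) and (b), for $\rho\ne b$ both satisfy
\begin{equation}\label{eq:hjb}
w(\rho)\cov(x)+\sum_a\big(\Phi(c-x_a,\rho)-\Phi(c,\rho)\big)\le\partial_\rho\Phi(c,\rho).
\end{equation}
For the second potential we use $\bar c=1$ when $\rho<b$ and $\bar c=4/5$ when $\rho>b$. At $\rho=b$, the inequality holds with limits from the right.

Fix a small rational $\tau\in(0,b)$, and take $T$ large with $\tau T$ and $bT$ integers. Let $\rho_t=(T-t+1)/T$ and $w_t=w(\rho_t)$, so that $\sum_tw_t=T\int_0^1w$. Put $\beta_t=1$ if $\rho_t\le\tau$ and $\beta_t=\tau$ otherwise, and define
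\[
\Phi_t(c):=T\cdot\Phi\big(c,\max\{\rho_t,\tau\}\big)+\sum_{t'=t}^T\beta_{t'}.
\]
Then $\Phi_{T+1}\ge0$. If $\rho_t\le\tau$, then \eqref{eq:cert} follows from monotonicity and $\cov\le1$.

For the other steps, $\partial_\rho\Phi$ is uniformly continuous on $[0,1]\times[\tau,b]$ and on $[0,1]\times[b,1]$, taking one-sided derivatives at the ends. So for large $T$,
\[
T\Phi(c,\rho_{t+1})+\partial_\rho^+\Phi(c,\rho_{t+1})\le T\Phi(c,\rho_t)+\tau.
\]
Together with \eqref{eq:hjb} at $\rho_{t+1}$, this gives \eqref{eq:cert}.

The certificate has value at most $T(\Phi(1,1)+2\tau)$. The numerical bounds above are strict, so a small enough $\tau$ proves cases (i) and (ii) of Lemma~\ref{lem:cert}.

\section{Hiding an Allocation from Demand Queries: Proof of Lemma~\ref{lem:hide}}\label{sec:hide}

Let $M$ be the item set of $\I$, and fix a small $\epsilon\in(0,1)$. Indices in $[T]$ are taken modulo $T$. Constants may depend on $\I$ and $\epsilon$, but not on the number $n$ of copies below.

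\paragraph{Copies and labels.}
Let $n$ be a large multiple of $T$. The new item set is $M\times[n]$, so $m=n|M|$. For each $i\in M$, split its copies uniformly at random into equal groups $P_{i,1},\dots,P_{i,T}$. We call $s$ the \emph{label} of the copies in $P_{i,s}$. For a bundle $A$, let
\[
u_{i,s}(A):=\frac{|A\cap P_{i,s}|}{n/T}.
\]
For $u\in[0,1]^{M\times[T]}$, define
\[
\bar u_i:=\frac1T\sum_su_{i,s},\qquad D(u):=\sum_{i,s}(u_{i,s}-\bar u_i)^2.
\]
The number $\bar u_i(A)$ is the fraction of copies of $i$ in $A$, so it does not depend on the labels.

\paragraph{The valuations.}
Let $f$ be a valuation of $\I$, with partition $S^1,\dots,S^T$ and multilinear extension $F$. Define
\[
G(x):=F(x)+\epsilon(3\xi-\xi^2),\qquad\text{where }\xi=\frac1{|M|}\sum_ix_i.
\]
Then $F\le G\le F+2\epsilon$. For $\sigma\in[T]$, define $u^\sigma\in[0,1]^M$ by $u^\sigma_i:=u_{i,a+\sigma}$ for $i\in S^a$. Each coordinate of $u$ appears in exactly one $u^\sigma$. Let
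\[
V(u):=G(\bar u),\qquad H(u):=\frac1T\sum_\sigma G(u^\sigma).
\]
The function $V$ ignores the labels, while $H$ rewards bundles that have a single label. We interpolate between them using the smoothing idea of~\cite{Von13}.

\begin{Claim}\label{clm:smooth}
There are constants $\delta,\gamma>0$ such that, for every valuation of $\I$, there is a function $\widehat G$ that satisfies the hypotheses of Observation~\ref{obs:smooth} and the following:
\begin{enumerate}
\item[(a)] $\widehat G=V$ where $D\le\delta/2$, and $\widehat G\le V$ where $D\le\delta$;
\item[(b)] $\widehat G\le\max\{V,H\}-\gamma$ where $D\ge\delta$;
\item[(c)] $\widehat G\ge(1-\epsilon)H-\epsilon$ where $D\ge1/2$.
\end{enumerate}
\end{Claim}
\begin{proof}
Let $\chi$ be a nondecreasing $C^2$ function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a large integer $J$, put
\[
\theta(y):=\frac{1-\epsilon}{J}\sum_{l=1}^J\chi(2^{l+1}y),\qquad\delta:=2^{-J-1}.
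\]
Then $\theta=0$ on $[0,\delta]$ and $\theta=1-\epsilon$ on $[1/2,\infty)$. The summands vary on disjoint intervals, so $|y\theta'(y)|$ and $|y^2\theta''(y)|$ are $O(1/J)$. With $\Delta:=H-V$ and $0<\gamma\le\epsilon$, define
\[
\widehat G:=V+\theta(D)\Delta-\gamma\chi(2D/\delta).
\]
Properties (a), (b), and (c) are immediate. It remains to check the signs of the derivatives.

Both $V$ and $H$ have nonnegative first partials and nonpositive second partials. The quadratic term in $G$ makes all these partials of $V$ at least $\nu:=\epsilon/(T|M|)^2$ in absolute value. Since $\theta\le1-\epsilon$, the terms
\[
(1-\theta)\,\partial V+\theta\,\partial H
\qquad\text{and}\qquad
(1-\theta)\,\partial\partial'V+\theta\,\partial\partial'H
\]
have the required signs with margin $\epsilon\nu$. Here $\partial$ and $\partial'$ are any two coordinate derivatives.

Where $D=0$, every $u^\sigma$ equals $\bar u$. There $\Delta=0$, and $\nabla\Delta=0$ because the partials of $H$ and $V$ in $u_{i,s}$ both equal $\frac1T\partial_iG(\bar u)$. Any $u$ is at distance $\sqrt{D(u)}$ from such a point of the cube. Taylor's theorem therefore gives $|\Delta|=O(D)$ and $|\partial\Delta|=O(\sqrt D)$. Also $|\partial D|\le2\sqrt D$, $|\partial\partial'D|\le2$, and $D$ is bounded.

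The terms in which $\theta$ is differentiated are $\theta'\Delta\,\partial D$ for a first partial, and
\[
\theta''\Delta\,\partial D\,\partial'D+\theta'\big(\Delta\,\partial\partial'D+\partial D\,\partial'\Delta+\partial'D\,\partial\Delta\big)
\]
for a second partial. By the bounds above, they are $O(1/J)$. Choose $J$ so that they are below $\epsilon\nu/2$ in absolute value. Then choose $\gamma$ so that the same holds for the first and second partials of $\gamma\chi(2D/\delta)$. Since $\I$ has finitely many valuations, one choice works for all of them.
\end{proof}

The \emph{visible} instance replaces each $f$ by $g(A):=G(\bar u(A))$. The \emph{hidden} instance $\widehat\I$ replaces it by $\widehat g(A):=\widehat G(u(A))$, using the same labels for all agents and types. Both functions vanish on $\varnothing$, and both are monotone and submodular by Observation~\ref{obs:smooth}. Equal valuations are replaced by equal valuations, which gives property~1.

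\paragraph{The optimum of the hidden instance.}
Give agent $t$ all copies with label $t$, whatever her type. For this bundle, $u^\sigma=\one_{S^{t-\sigma}}$ and $D=|M|(1-1/T)\ge1/2$. By Claim~\ref{clm:smooth}(c), her value is at least $(1-\epsilon)\frac1T\sum_af(S^a)-\epsilon$. Hence
\begin{equation}\label{eq:hidden}
\opton(\widehat\I)\ge(1-\epsilon)\fracv(\I)-\epsilon T.
\end{equation}

\paragraph{The optimum of the visible instance.}
Suppose a policy for the visible instance gives agent $t$ a fraction $x_{t,i}$ of the copies of $i$. We simulate it in $\I$. Draw independent uniform numbers $Y_i\in(0,1]$, and give $i$ to agent $t$ if
\[
\sum_{t'<t}x_{t',i}<Y_i\le\sum_{t'\le t}x_{t',i}.
\]
This rule is online and feasible. Conditioned on the types and the policy's coins, agent $t$ has expected value $F(x_t)\ge G(x_t)-2\epsilon$. So every online policy for the visible instance has expected welfare at most
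\begin{equation}\label{eq:visible}
\opton(\I)+2\epsilon T.
\end{equation}

\paragraph{Queries do not reveal the labels.}

\begin{Claim}\label{clm:query}
Any fixed value or demand query has the same answer for $g$ and $\widehat g$, except with probability $e^{-\Omega(n)}$ over the labels. The bound is uniform over queries.
\end{Claim}
\begin{proof}
Let $\Lambda$ be a Lipschitz constant of $G$ in the $\ell_\infty$ norm. Choose $\zeta>0$ with $T|M|\zeta^2\le\delta/2$ and $2\Lambda\zeta<\gamma$, and assume $n\ge1/\zeta$. Call a bundle $A$ \emph{balanced} if $|u_{i,s}(A)-\bar u_i(A)|\le\zeta$ for all $i$ and $s$.

By Hoeffding's inequality for sampling without replacement~\cite{Hoe63}, a fixed bundle is unbalanced with probability at most $2T|M|e^{-2\zeta^2n/T}$. A balanced bundle has $D\le\delta/2$, so $\widehat g(A)=g(A)$. This handles value queries.

Now fix prices $\pi$. Let $A^*$ be the answer for $g$ and let $U^*:=g(A^*)-\pi(A^*)$. For $\lambda\ge0$, let $C_\lambda$ be the set of copies priced at most $\lambda$. There are at most $m+1$ distinct sets $C_\lambda$. Neither they nor $A^*$ depend on the labels, so all are balanced except with probability $e^{-\Omega(n)}$. Assume that they are.

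Define the nondecreasing functions
\[
Q_i(y):=n\int_0^\infty\big(y-\bar u_i(C_\lambda)\big)^+\,d\lambda\qquad(y\le1).
\]
If $yn\in\{0,\dots,n\}$, then $Q_i(y)$ is the price of the $yn$ cheapest copies of $i$. Given $x\in[0,1]^M$, consider the bundle with the $\lfloor n(x_i-\zeta)^+\rfloor$ cheapest copies of each $i$. Its $g$-value is at least $G(x)-2\Lambda\zeta$, and its price is at most $\sum_iQ_i(x_i-\zeta)$. Its utility is at most $U^*$, so
\begin{equation}\label{eq:utility}
G(x)-\sum_iQ_i(x_i-\zeta)\le U^*+2\Lambda\zeta.
\end{equation}

Let $A$ be any bundle and let $u=u(A)$. Since every $C_\lambda$ is balanced,
\[
\pi(A\cap P_{i,s})=\int_0^\infty\big|(A\cap P_{i,s})\setminus C_\lambda\big|\,d\lambda
\ge\frac nT\int_0^\infty\big(u_{i,s}-u_{i,s}(C_\lambda)\big)^+d\lambda
\ge\frac1TQ_i(u_{i,s}-\zeta).
\]
Summing gives $\pi(A)\ge\frac1T\sum_\sigma\sum_iQ_i(u_i^\sigma-\zeta)$. Now average \eqref{eq:utility} over $x=u^\sigma$ to obtain
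\[
H(u)-\pi(A)\le U^*+2\Lambda\zeta<U^*+\gamma.
\]
We also have $V(u)-\pi(A)\le U^*$.

If $D(u)\ge\delta$, Claim~\ref{clm:smooth}(b) now gives $\widehat g(A)-\pi(A)<U^*$. If $D(u)\le\delta$, then $\widehat g(A)\le g(A)$. Finally, $\widehat g(A^*)=g(A^*)$. Thus $A^*$ maximizes utility for $\widehat g$, and every maximizer for $\widehat g$ is also a maximizer for $g$. The fixed tie-breaking order therefore selects $A^*$ for both.
\end{proof}

\paragraph{Putting everything together.}
Fix the algorithm's coins and the realized types, and run it on the visible instance. Its queries and the $T$ bundles it allocates do not depend on the labels. Treat those bundles as $T$ further value queries.

By Claim~\ref{clm:query} and a union bound, all answers agree with those of $\widehat\I$, except with probability $(2^{\kappa m}+T)e^{-\Omega(n)}$. This is $o(1)$ for a small enough constant $\kappa$. When the answers agree, the run on $\widehat\I$ is identical and has the same welfare. Values are bounded independently of $n$. By \eqref{eq:visible}, the expected welfare on $\widehat\I$ is therefore at most
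\[
\opton(\I)+2\epsilon T+o(1).
\]
Together with \eqref{eq:hidden}, this gives properties 2 and 3 once $\epsilon$ is small and $n$ is large, and proves Lemma~\ref{lem:hide}.

\end{document}
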